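\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title{Inseparable complex structures\\ and symplectic rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct sequences of almost complex manifolds which converge simultaneously to many different towers of $\bP^1$-bundles. As an application, we prove strong symplectic cohomological rigidity, in every K\"ahler class, for a family of Bott manifolds whose twists can be nested to any depth. The problem for arbitrary Bott manifolds remains open.
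\end{abstract}

\section{Introduction}

A Hirzebruch surface is determined by its cohomology in two senses:
\begin{itemize}
 \item its diffeomorphism type depends only on the integral cohomology ring, and
 \item the symplectic type of a K\"ahler form depends only on this ring and the class of the form.
\end{itemize}
The natural generalization of a Hirzebruch surface is a \emph{Bott manifold} \cite{GK}, the total space of a tower
\[
 B=B_n\to B_{n-1}\to\dots\to B_0=\mathrm{pt},\qquad B_k=\bP(\scO\oplus L_k),
\]
where $L_k$ is a holomorphic line bundle on $B_{k-1}$. Choi, Hwang and Jang \cite{CHJ} proved that every isomorphism between the cohomology rings of two Bott manifolds comes from a diffeomorphism. For general toric manifolds, cohomological rigidity fails \cite{FGIL}.

The symplectic problem, posed by Pabiniak and Tolman \cite{PT}, asks whether an isomorphism which matches the classes of two K\"ahler forms comes from a symplectomorphism. They proved this for rational classes on Bott manifolds with the rational cohomology ring of $(\bP^1)^n$. Related results are due to McDuff \cite{McD} for products of projective spaces, to Fanoe \cite{F} for projective bundles over $\bP^1$, and to Cho, Lee, Masuda and Park \cite{CLMP} for monotone Bott manifolds.

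Put $\alpha_k=c_1(L_k)$. A \emph{root} of the $k$-th stage is a class $\beta\in H^2(B_{k-1};\bZ)$ such that
\[
 \beta^2=\alpha_k^2,\qquad \beta\equiv\alpha_k\pmod 2 .
\]
Replacing $\alpha_k$ by another root is called a \emph{twist}. A twist preserves the diffeomorphism type by a theorem of Ishida \cite{I}, and it is the basic move in \cite{CHJ}. Two difficulties appear when one tries to make twists symplectic:
\begin{itemize}
 \item Twists are nested. A twist may be given by a holomorphic deformation only after lower stages have been twisted, and this may destroy the K\"ahler class.
 \item Twists are coupled. A class may be K\"ahler on two towers and on no tower in between, so that several stages have to be twisted at once.
\end{itemize}
In this paper we overcome both for a family of cohomology rings which we now describe.

Let $y_k$ be the first Chern class of the relative tangent bundle of $B_k\to B_{k-1}$. An integral class is \emph{reduced} unless it equals $qy_j$, where either $q$ is a non-zero integer, or $y_j^2=0$ and $|q|>1/2$. We will see that one can always assume that all $\alpha_k$ are reduced. A pair $(L,L')$ of holomorphic line bundles is \emph{elementary} if, possibly after exchanging them and replacing $L$ by its dual, $L$ has a holomorphic section such that $L'$ is holomorphically trivial on its reduced zero set. On a Bott manifold we identify line bundles with their first Chern classes.

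\begin{df}\label{df:binary}
A Bott manifold is \emph{binary} if there is an integer $0\le m\le n$ with the following properties. Each of the first $m$ stages has only one reduced root up to sign; let $X_0$ be the Bott manifold defined by these roots. For any two reduced roots $\beta\ne\pm\gamma$ of a later stage, the pair $\bigl((\beta+\gamma)/2,(\beta-\gamma)/2\bigr)$
\begin{itemize}
 \item is pulled back from an elementary pair on $X_0$, or
 \item consists of integer multiples of $(y_j+w)/2$ and $(y_j-w)/2$, where $w$ is a reduced root of a stage $j$ which has at most two reduced roots up to sign.
\end{itemize}
\end{df}

By Lemma \ref{lem:square}, such a pair always consists of integer multiples of $(y_j\pm w)/2$ for a rational class $w$ with $w^2=\alpha_j^2$. The bound on the number of roots is automatic except for combinations of two classes of square zero (Corollary \ref{cor:roots}). The main restriction is therefore that $w$ be a reduced root. No condition is placed on the K\"ahler class.

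Our main result is the following.

\begin{thm}\label{th:main}
Let $(B,\omega)$ and $(B',\omega')$ be Bott manifolds with K\"ahler forms, and assume that $B$ is binary. Then every graded ring isomorphism $H^*(B';\bZ)\to H^*(B;\bZ)$ which sends $[\omega']$ to $[\omega]$ is induced by a symplectomorphism $(B,\omega)\to(B',\omega')$.
\end{thm}

By \cite[Corollary 3.5 and Theorem 5.5]{MP}, one may take for $B'$ any symplectic toric manifold. The theorem of Pabiniak and Tolman is contained in the case $m=n$, where every stage has a single reduced root. Example \ref{ex:chain} gives binary rings in which all stages but the first two have two reduced roots, each twist being nested in the previous one.

We do not join $B$ and $B'$ by deformations. We construct a single sequence of almost complex manifolds which converges, after suitable changes of coordinates, to each of the $2^{n-m}$ towers obtained by choosing one of two roots at every stage. K\"ahler forms on all these towers then tame a common almost complex structure, and Moser's theorem applies. The ingredients are elementary transformations of vector bundles \cite{Ma} and the classical degeneration of an extension to a direct sum. Both are used for $\db$-operators which are not integrable, and this is why the usual obstructions do not arise. The construction works over any compact K\"ahler base, and shows that the convex hull of the K\"ahler cones of all the towers consists of symplectic classes (Corollary \ref{cor:hull}).

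A variant, Theorem \ref{th:either}, treats some pairs of towers which are not binary. We do not settle the problem for all Bott manifolds, and Remark \ref{rem:open} describes a pair which our arguments do not reach.

The paper is organized as follows. Section \ref{sc:bott} collects facts on Bott manifolds. In Section \ref{sc:insep} we introduce inseparable complex structures, and in Section \ref{sc:towers} we construct them. In Section \ref{sc:iso} we study isomorphisms of cohomology rings and prove Theorem \ref{th:main}. Section \ref{sc:either} contains the variant, and Section \ref{sc:examples} is devoted to examples.

\section{Bott manifolds}\label{sc:bott}

We identify classes on $B_k$ with their pull-backs to $B$. The bundle $B_k\to B_{k-1}$ has two disjoint sections, whose classes $x_k^{\pm}$ satisfy
\[
 x_k^{\pm}=\frac{y_k\pm\alpha_k}{2},\qquad x_k^+x_k^-=0,\qquad y_k^2=\alpha_k^2 .
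\]
The ring $H^*(B_k;\bZ)$ is free over $H^*(B_{k-1};\bZ)$ with basis $1,x_k^+$. Hence the $x_k^+$ form a basis of $H^2(B;\bZ)$, and the $y_k$ form a basis of $H^2(B;\bQ)$. The \emph{height} of a class of degree two is the least $k$ such that it comes from $B_k$.

As a toric variety,
\begin{equation}\label{eq:quotient}
 B=(\bC^2\setminus0)^n/T,\qquad T=\Hom(H^2(B;\bZ),\bC^\times),
\end{equation}
where $T$ acts on the coordinates $z_k^\pm$ of the $k$-th factor with weights $x_k^\pm$.

Let $\beta=(\beta_1,\dots,\beta_n)$ be a choice of a root for every stage. The classes $(y_k\pm\beta_k)/2$ are integral, have product zero, and differ from $x_k^+$ by classes of smaller height. By induction on $k$, the $\beta_k$ define a Bott tower $B(\beta)$ together with an identification of its cohomology ring with that of $B$. This identification preserves the $y_k$, and $B(\beta)$ is the quotient \eqref{eq:quotient} for the weights $(y_k\pm\beta_k)/2$.

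\begin{lem}\label{lem:kahler}
For $c\in H^2(B_{k-1};\bR)$, the class $c+\lambda y_k$ is K\"ahler on $B_k$ if and only if $\lambda>0$ and both classes $c\pm\lambda\alpha_k$ are K\"ahler on $B_{k-1}$. In particular, if $\sum_i\lambda_iy_i$ is K\"ahler on $B$, then every $\lambda_k$ is positive and $\sum_{i\le k}\lambda_iy_i$ is K\"ahler on $B_k$.
\end{lem}

\begin{proof}
A class on a smooth projective toric variety is K\"ahler if and only if it is positive on all invariant curves. An invariant curve in $B_k$ is a fiber or lies in one of the two sections, and $y_k$ restricts to $\pm\alpha_k$ on these sections. The last statement follows from the convexity of the K\"ahler cone.
\end{proof}

The following computation is of the kind used in \cite{I,CMM}.

\begin{lem}\label{lem:square}
Let $\beta\ne\pm\gamma$ be classes in $H^2(B;\bQ)$ with $\beta^2=\gamma^2$, and let $j$ be the larger of their heights. Then
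\begin{equation}\label{eq:pq}
 \beta=py_j+qw,\qquad\gamma=qy_j+pw
\end{equation}
for rational numbers $p\ne\pm q$ and a rational class $w$ of height less than $j$ with $w^2=y_j^2$. If $\beta$ and $\gamma$ are integral and congruent modulo $2$, then $p\pm q\in\bZ$.
\end{lem}

\begin{proof}
Write $(\beta+\gamma)/2=ay_j+u'$ and $(\beta-\gamma)/2=by_j+v'$, where $u'$ and $v'$ have height less than $j$ and $(a,b)\ne(0,0)$. These two classes are non-zero and their product vanishes, so that
\[
 av'+bu'=0,\qquad ab\,\alpha_j^2+u'v'=0 .
\]
If $b=0$, then $v'=0$ and $\beta=\gamma$. Hence $b\ne0$, and likewise $a\ne0$. Put $w=u'/a=-v'/b$, $p=a+b$ and $q=a-b$. The numbers $p+q=2a$ and $p-q=2b$ are the coefficients of $x_j^+$ in $(\beta\pm\gamma)/2$, which proves the last statement.
\end{proof}

\begin{cor}\label{cor:roots}
\begin{enumerate}
 \item A class of degree two and square zero is a multiple of some $y_j$.
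 \item Let $\beta\ne\pm\gamma$ be integral classes which have the same square and are congruent modulo $2$. If $\gamma$ is reduced, then $p\ne0$ in \eqref{eq:pq}, so that the height of $\gamma$ is at most that of $\beta$.
 \item Suppose that a stage has more than two reduced roots up to sign. Then each of them is a combination of two classes $y_i,y_j$ of square zero.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $\gamma=0$ in Lemma \ref{lem:square}, which forces $q=0$. In (2), $p=0$ would give $\gamma=qy_j$ with $q$ a non-zero integer. For (3), fix a reduced root $\beta$ and let $\gamma\ne\pm\beta$ be another one. By (2), both $p$ and $q$ are non-zero, and $j$, $p$ and $qw$ are determined by $\beta$. If $y_j^2\ne0$, the equation $(qw)^2=q^2y_j^2$ determines $q$ up to sign, and hence $\gamma$ up to sign. Otherwise $w^2=y_j^2=0$, and (1) applies to $w$.
\end{proof}

We close this section with two sources of elementary pairs. Note that if $(u,v)$ is elementary, then so is $(pu,qv)$ for all integers $p$ and $q$.

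\begin{expl}\label{ex:sections}
The pair $(x_j^+,x_j^-)$ is elementary, since the two sections are disjoint.
\end{expl}

\begin{expl}\label{ex:binomial}
Suppose that $p\alpha_j=q\alpha_i$, where $i\ne j$ and $p,q$ are positive integers. Put
\[
 u=px_j^++qx_i^-=px_j^-+qx_i^+,\qquad v=px_j^+-qx_i^+=px_j^--qx_i^- .
\]
The binomial $(z_j^+)^p(z_i^-)^q-(z_j^-)^p(z_i^+)^q$ is a section of $u$. At each point of its zero set, one of the fractions $(z_j^+)^p/(z_i^+)^q$ and $(z_j^-)^p/(z_i^-)^q$ is a local holomorphic frame of $v$. The two frames agree on the zero set where both are defined, so that $(u,v)$ is elementary.

In particular, every pair of integral classes on $\bP^1\times\bP^1$ with product zero is elementary. Indeed, if both are non-zero, they are either multiples of one fiber class, or, up to order, multiples of the classes of bidegrees $(q,p)$ and $(-q,p)$ for coprime positive integers $p,q$.
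\end{expl}

\section{Inseparable complex structures}\label{sc:insep}

It is convenient to deform a manifold together with its line bundles. Let $\Lambda$ be a lattice and $T=\Hom(\Lambda,\bC^\times)$. By an \emph{almost complex torsor} we mean a principal $T$-bundle $Z\to X$ over a closed manifold, with a $T$-invariant almost complex structure $J$ on $Z$ for which the orbit maps $T\to Z$ are holomorphic. Then $J$ descends to $X$. The torsor is \emph{holomorphic} if $J$ is integrable, as in \eqref{eq:quotient}.

For $\lambda\in\Lambda$, let $L_\lambda\to X$ be the line bundle whose sections are the functions of weight $\lambda$ on $Z$. A \emph{form of weight $\lambda$} is a $1$-form on $X$ with values in $L_\lambda$, regarded as a form on $Z$ which vanishes along the orbits. If $f$ is a function of weight $\lambda$, then $\db f$ is a $(0,1)$-form of weight $\lambda$.

\begin{df}
Finitely many holomorphic torsors $(Z^s,J^s)$ with the same group $T$ are \emph{inseparable} if there are almost complex torsors $(Z_\nu,J_\nu)$, $\nu=1,2,\dots$, and equivariant diffeomorphisms $\Phi^s_\nu:Z_\nu\to Z^s$ such that, for every $s$,
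\[
 (\Phi^s_\nu)_*J_\nu\longrightarrow J^s
\]
uniformly on compact sets. We call these data an \emph{approximating sequence}. A sequence of forms $a_\nu$ of a fixed weight on $Z_\nu$ is \emph{small} if $(\Phi^s_\nu)_*a_\nu\to0$ uniformly on compact sets for every $s$.
\end{df}

\begin{prop}\label{prop:moser}
Let $Z^s\to X^s$ be inseparable, and let $\omega^s$ be a K\"ahler form on $X^s$. Then there are a manifold $X$ and diffeomorphisms $\varphi^s:X\to X^s$ such that $(\varphi^s)^*c_1(L_\lambda)$ is independent of $s$ for every $\lambda\in\Lambda$, and every convex combination of the forms $(\varphi^s)^*\omega^s$ is symplectic. If two of these forms are cohomologous, then they are isotopic.
\end{prop}

\begin{proof}
Since taming is an open condition, $\omega^s$ tames the almost complex structure on $X^s$ induced by $(\Phi_\nu^s)_*J_\nu$ for all $s$ once $\nu$ is large. Fix such a $\nu$, put $X=Z_\nu/T$, and let $\varphi^s$ be induced by $\Phi^s_\nu$. The forms $(\varphi^s)^*\omega^s$ tame the same almost complex structure, and so do their convex combinations. The last statement is Moser's theorem \cite{Mo}.
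\end{proof}

Next we describe how to add a stage. Put $\widehat\Lambda=\Lambda\oplus\bZ h$. For $\lambda_1,\lambda_2\in h+\Lambda$, let
\[
 Z[\lambda_1,\lambda_2]=Z\times(\bC^2\setminus0),
\]
where $\Hom(\widehat\Lambda,\bC^\times)=T\times\bC^\times$ acts on the coordinates $\zeta_1,\zeta_2$ with weights $\lambda_1,\lambda_2$. This is a principal bundle over $\bP(L_{\lambda_1-h}\oplus L_{\lambda_2-h})$. When $Z$ is holomorphic, we give it the product complex structure.

More generally, let $e=(e_{ij})$ be a $2\times2$ matrix of $(0,1)$-forms on $(Z,J)$, with $e_{ij}$ of weight $\lambda_i-\lambda_j$. Let $J[e]$ be the almost complex structure on $Z[\lambda_1,\lambda_2]$ whose $(1,0)$-forms are spanned by those of $Z$ and the two components of $d\zeta+e\zeta$. It makes $Z[\lambda_1,\lambda_2]$ an almost complex torsor. It is characterized by the conditions that the projection to $Z$ is holomorphic and
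\begin{equation}\label{eq:Je}
 \db\zeta+e\zeta=0 .
\end{equation}
If $J_\nu\to J$ and $e_\nu\to0$ uniformly on compact sets, then $J_\nu[e_\nu]\to J[0]$ in the same sense. No derivative of $e$ enters.

\section{Simultaneous degenerations of towers}\label{sc:towers}

A pair $u,v\in\Lambda$ gives two choices of weights for a new stage,
\begin{equation}\label{eq:choices}
 \{h+u,\ h+v\}\qquad\text{and}\qquad\{h+u+v,\ h\},
\end{equation}
which lead to $\bP(L_u\oplus L_v)$ and $\bP(L_{u+v}\oplus\scO)$. Exchanging $u$ and $v$ preserves each choice, and replacing $(h,u,v)$ by $(h+u,-u,v)$ exchanges the two choices. Hence the set of the two choices does not depend on the order and the signs of $u$ and $v$.

\begin{df}\label{df:system}
Let $Z_0\to X_0$ be a holomorphic torsor with lattice $\Lambda_0$, and put $\Lambda_k=\Lambda_{k-1}\oplus\bZ h_k$. A \emph{binary system} of height $N$ over $Z_0$ consists of pairs $u_k,v_k\in\Lambda_{k-1}$, $k=1,\dots,N$, each of which satisfies one of the following:
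\begin{enumerate}
 \item $u_k=0$ or $v_k=0$,
 \item $u_k,v_k\in\Lambda_0$, and $(L_{u_k},L_{v_k})$ is elementary on $X_0$,
 \item $u_k$ and $v_k$ are integer multiples of the two weights in one of the choices \eqref{eq:choices} for $(h_j,u_j,v_j)$, where $j<k$.
\end{enumerate}
For $s\in\{0,1\}^N$, let $Z^s\to X^s$ be the holomorphic torsor obtained from $Z_0$ by adding $N$ stages, with the first choice at the $k$-th stage if $s_k=0$ and the second if $s_k=1$.
\end{df}

In case (3), the pair $(u_k,v_k)$ is represented by disjoint divisors on the towers which make the appropriate choice at the $j$-th stage. On the other towers it need not be elementary.

\begin{thm}\label{th:insep}
The $2^N$ torsors $Z^s$ of a binary system are inseparable. The maps $\Phi^s_\nu$ can be chosen to cover the identity of $Z_0$.
\end{thm}

The proof is by induction, and we have to carry along some holomorphic hypersurfaces. Suppose that an approximating sequence is given. We call an ordered pair $(\lambda,\mu)$ of weights \emph{admissible} if there are small sequences $a_\nu,b_\nu$ of $(0,1)$-forms of weight zero and, for every $\nu$,
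\begin{itemize}
 \item a smooth function $\sigma_\nu$ of weight $\lambda$ on $Z_\nu$ such that $\db\sigma_\nu+a_\nu\sigma_\nu=0$ everywhere, and
 \item a smooth nowhere vanishing function $\rho_\nu$ of weight $\mu$ on an invariant neighborhood of $D_\nu=\sigma_\nu^{-1}(0)$, such that the form $\db\rho_\nu+b_\nu\rho_\nu$ is zero at every point of $D_\nu$.
\end{itemize}
Every pair $(0,\mu)$ is admissible, as one sees by taking $\sigma_\nu=1$. If $(\lambda,\mu)$ is admissible, then so is $(p\lambda,q\mu)$ for integers $p>0$ and $q$: use $\sigma_\nu^p$, $\rho_\nu^q$, $pa_\nu$ and $qb_\nu$.

\begin{lem}\label{lem:rho}
Let $D$ be a reduced closed analytic subset of a compact complex manifold, and let $L$ be a holomorphic line bundle which is trivial on $D$. Then $L$ has a smooth section $\rho$ such that $\rho\ne0$ and $\db\rho=0$ at every point of $D$.
\end{lem}

\begin{proof}
Extend a trivialization of $L|_D$ to local holomorphic sections $\rho_i$, and put $\rho=\sum\chi_i\rho_i$, where $\chi_i$ are cut-off functions with $\sum\chi_i=1$ near $D$. At a point of $D$ all the $\rho_i$ defined there take the same value, so that $\db\rho=\rho\,\db\sum\chi_i=0$.
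\end{proof}

Thus an elementary pair on $X_0$, with suitable order and signs, is admissible for the constant sequence $Z_\nu=Z_0$, with $a_\nu=b_\nu=0$. The following is the inductive step.

\begin{prop}\label{prop:step}
Let $(Z_\nu,J_\nu,\Phi^s_\nu)$ be an approximating sequence for torsors $Z^s$, and let $(u,v)$ be admissible. Then it lifts to an approximating sequence for the family of all the torsors
\[
 Z^s[h+u,h+v]\qquad\text{and}\qquad Z^s[h+u+v,h].
\]
For the lifted sequence, the pairs $(h+u,h+v)$ and $(h+u+v,h)$ are admissible, and all pairs which were admissible remain so.
\end{prop}

We divide the proof into three steps. Let $\sigma,\rho,a,b$ be the data for $(u,v)$. We omit the index $\nu$ from them. Cut-off functions are $T$-invariant, and take values in $[0,1]$.

\begin{step}
We may assume that $\db\rho+b\rho=0$ on an invariant neighborhood $U$ of $D$.
\end{step}

\begin{proof}
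The $(0,1)$-form $\theta=\db\rho/\rho+b$ has weight zero and is zero at the points of $D$. Fix a Riemannian metric on each $X^s$. For a given $\nu$, these pull back to finitely many metrics on the compact manifold $Z_\nu/T$. Hence there is a cut-off function $\psi$, equal to $1$ near $D$, such that $|\psi\theta|\le1/\nu$ in each of these metrics. The sequence $b-\psi\theta$ is again small, and we use it in place of $b$.
\end{proof}

Let $\chi$ be a cut-off function which is supported in $U$ and is equal to $1$ near $D$. The functions $\chi\rho$, $\chi/\rho$ and $(1-\chi^2)/\sigma$, and the $(0,1)$-forms
\[
 \kappa=\frac{\rho}{\sigma}\,\db\chi,\qquad\kappa'=\frac1{\sigma\rho}\,\db\chi
\]
of weights $v-u$ and $-u-v$, extend by zero to smooth objects on $Z_\nu$. We equip $\widehat Z_\nu=Z_\nu[h+u,h+v]$ with the almost complex structure \eqref{eq:Je} given by
\begin{equation}\label{eq:zeta}
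 \db\zeta_1+a\zeta_1=0,\qquad\db\zeta_2+b\zeta_2=\kappa\zeta_1 ,
\end{equation}
and put
\[
 \eta_1=\sigma\zeta_2-\chi\rho\,\zeta_1,\qquad
 \eta_2=\frac{1-\chi^2}{\sigma}\,\zeta_1+\frac\chi\rho\,\zeta_2 .
\]

\begin{step}
The functions $\eta_1,\eta_2$ are linear coordinates on the fibers of $\widehat Z_\nu\to Z_\nu$, of weights $h+u+v$ and $h$, and they satisfy
\begin{equation}\label{eq:eta}
 \db\eta_1+(a+b)\eta_1=0,\qquad\db\eta_2=\kappa'\eta_1 .
\end{equation}
\end{step}

\begin{proof}
The weights are read off from the definition, and the determinant of the change of coordinates is $-\chi^2-(1-\chi^2)=-1$. We have $\db\sigma=-a\sigma$ everywhere, and $\db\rho=-b\rho$ on the support of $\chi$ by Step 1. Therefore
\[
 \db\eta_1=-(a+b)\eta_1+\sigma\kappa\,\zeta_1-\rho\,\zeta_1\db\chi=-(a+b)\eta_1 .
\]
Next, $\db(\zeta_1/\sigma)=0$ outside $D$, and $\db(\zeta_2/\rho)=\kappa\zeta_1/\rho$ on $U$. It follows that $\db\eta_2$ vanishes outside the support of $d\chi$, and on this support
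\[
 \db\eta_2=\Bigl(-2\chi\frac{\zeta_1}\sigma+\frac{\zeta_2}\rho+\chi\frac{\zeta_1}\sigma\Bigr)\db\chi
 =\frac{\eta_1}{\sigma\rho}\,\db\chi . \qedhere
\]
\end{proof}

\begin{step}
The torsors $\widehat Z_\nu$ form an approximating sequence with the required properties.
\end{step}

\begin{proof}
Choose constants $\tau_\nu>0$ which decrease so fast that $\tau_\nu\kappa$ and $\tau_\nu\kappa'$ are small. This is possible because there are finitely many $s$ and the bases are compact. Consider the equivariant diffeomorphisms
\begin{align*}
 (\Phi^s_\nu,\ \zeta_1,\ \tau_\nu\zeta_2)&:\widehat Z_\nu\to Z^s[h+u,h+v],\\
 (\Phi^s_\nu,\ \eta_1,\ \tau_\nu\eta_2)&:\widehat Z_\nu\to Z^s[h+u+v,h].
\end{align*}
By \eqref{eq:zeta} and \eqref{eq:eta}, they carry the almost complex structure of $\widehat Z_\nu$ to $\bigl((\Phi^s_\nu)_*J_\nu\bigr)[(\Phi^s_\nu)_*e]$, where
\[
 e=\begin{pmatrix}a&0\\-\tau_\nu\kappa&b\end{pmatrix}
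 \qquad\text{and}\qquad
 e=\begin{pmatrix}a+b&0\\-\tau_\nu\kappa'&0\end{pmatrix}
\]
respectively. All entries are small, so that these structures converge to the product structures.

The maps above cover $\Phi_\nu^s$, and the projection $\widehat Z_\nu\to Z_\nu$ is holomorphic. Hence small sequences and admissible pairs pull back to small sequences and admissible pairs. Finally, $\zeta_2\ne0$ where $\zeta_1=0$, and \eqref{eq:zeta} shows that $(h+u,h+v)$ is admissible, with the data $\zeta_1,\zeta_2,a,b$. In the same way, \eqref{eq:eta} shows that $(h+u+v,h)$ is admissible, with the data $\eta_1,\eta_2,a+b,0$.
\end{proof}

This proves Proposition \ref{prop:step}.

\begin{proof}[Proof of Theorem \ref{th:insep}]
Start from the constant sequence $Z_\nu=Z_0$, and apply Proposition \ref{prop:step} for $k=1,\dots,N$. At the $k$-th step we need $(u_k,v_k)$ to be admissible up to order and signs. In case (1) of Definition \ref{df:system} this is clear, and in case (2) it follows from Lemma \ref{lem:rho}. In case (3), the $j$-th step has made both choices of weights admissible in a certain order $(\lambda,\mu)$. Up to order and signs, $(u_k,v_k)$ is then $(p\lambda,q\mu)$ with $p\ge0$.
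\end{proof}

The spaces $H^2(X^s;\bR)$ are all identified with $H^2(X_0;\bR)\oplus\bigoplus_k\bR\,c_1(L_{h_k})$. The diffeomorphisms of Theorem \ref{th:insep} respect this identification, and Proposition \ref{prop:moser} gives the following.

\begin{cor}\label{cor:hull}
Let $X^s$ be the towers of a binary system over a compact K\"ahler manifold. Any two K\"ahler forms on $X^s$ and $X^{s'}$ in the same class are related by a symplectomorphism which induces the given identification of the second cohomology. Every class in the convex hull of the $2^N$ K\"ahler cones contains a symplectic form.
\end{cor}

\section{Isomorphisms of cohomology rings}\label{sc:iso}

We call a Bott tower \emph{reduced} if all the $\alpha_k$ are reduced. The twists in the next lemma are of the kind used in \cite{PT}.

\begin{lem}\label{lem:reduce}
For every Bott manifold $B$ there is a choice $\beta$ of reduced roots with the following property. Every K\"ahler class on $B$ is K\"ahler on $B(\beta)$, and K\"ahler forms in this class on $B$ and $B(\beta)$ are related by a symplectomorphism which induces the identification of the cohomology rings.
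\end{lem}

\begin{proof}
Suppose that $\alpha_1,\dots,\alpha_{k-1}$ are reduced and that $\alpha_k=qy_j$ is not. We may assume that $q>0$. If $q$ is an integer, then $\alpha_k=qx_j^++qx_j^-$. Otherwise $y_j^2=0$ and $2q=2r+1$ for an integer $r\ge1$. In this case $y_j$ is divisible by $2$, and hence so is $\alpha_j$. Since $\alpha_j$ is reduced and has square zero, it equals $0$ or some $\pm y_i/2$ by Corollary \ref{cor:roots}. The class $y_i/2$ is not divisible by $2$, so that $\alpha_j=0$ and $\alpha_k=(r+1)x_j^++rx_j^-$.

In both cases $\alpha_k=p^+x_j^++p^-x_j^-$ with $p^\pm>0$. We replace it by the root
\[
 \beta_k=p^+x_j^+-p^-x_j^- .
\]
In the first case $\beta_k=q\alpha_j$ has smaller height than $\alpha_k$, and in the second case $\beta_k=y_j/2$ is reduced. Hence finitely many such replacements give a reduced tower, and it suffices to consider one of them.

An irreducible curve $C$ in $B_{k-1}$ either meets both divisors $\{z_j^\pm=0\}$ non-negatively, or lies in one of them and misses the other. Therefore $|\beta_k\cdot C|\le|\alpha_k\cdot C|$. By Lemma \ref{lem:kahler}, the K\"ahler cone of the $k$-th stage can only grow, and then the same holds for all later stages. By Example \ref{ex:sections}, the two towers belong to a binary system over $B_{k-1}$, whose first pair is $(p^+x_j^+,p^-x_j^-)$ and whose other pairs have a zero entry. Now apply Corollary \ref{cor:hull}.
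\end{proof}

We will use the following result.

\begin{thm}[{Choi, Masuda and Murai \cite[Proposition 4.1]{CMM}}]\label{th:CMM}
Let $\phi:H^*(B';\bZ)\to H^*(B;\bZ)$ be a graded ring isomorphism between the cohomology rings of Bott manifolds. Then there is a permutation $\pi$ such that $\phi(y'_k)$ is a non-zero rational multiple of $y_{\pi(k)}$ for every $k$.
\end{thm}

\begin{prop}\label{prop:iso}
Suppose that $\phi$ sends some K\"ahler class to a K\"ahler class. Then $\phi(y_k')=y_{\pi(k)}$ for every $k$. If moreover $B'$ is reduced, then $\phi$ is induced by a biholomorphism $B(\alpha')\to B'$ for a choice $\alpha'$ of reduced roots of $B$.
\end{prop}

\begin{proof}
We identify the two rings, and relabel the stages of $B'$ so that $y_k'$ is a multiple of $y_k$. Heights always refer to $B$, and congruences are modulo $2$. Let $t_k$ be the primitive integral class which is a positive multiple of $y_k$, and write the common K\"ahler class as $\sum\ell_kt_k$. By Lemma \ref{lem:kahler}, $\ell_k>0$ and $y'_k$ is a positive multiple of $t_k$. Since $y_k=2x_k^+-\alpha_k$, we have $y_k=2t_k$ if $\alpha_k\equiv0$ and $y_k=t_k$ otherwise, and similarly for $B'$. Lemma \ref{lem:kahler} also shows that
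\begin{equation}\label{eq:ineq}
 \ell_l>\ell_k\quad\text{if $y_k=t_k$ and $\alpha_k$ is a non-zero multiple of $t_l$,}
\end{equation}
and the same is true with $y'_k$ and $\alpha'_k$ in place of $y_k$ and $\alpha_k$.

By symmetry, the first statement follows if we exclude that $y_j=2t_j$ and $y'_j=t_j$ for some $j$. Assume that this happens. We claim that
\begin{equation}\label{eq:claim}
 \ell_j>\ell_k\quad\text{if $k>j$, $t_k\equiv t_j$ and $t_k^2=(rt_j)^2$ for some $r\in\bQ^\times$.}
\end{equation}
We use induction on $k$. The coefficient of $x_k^+$ in $t_k$ is even, so that $y_k=t_k$ and $\alpha_k\equiv t_j$. Since the coefficient of $x_j^+$ in $t_j$ is $1$, the height $l$ of $\alpha_k$ satisfies $j\le l<k$. Moreover $\alpha_k$ is a multiple of $t_l$. This is clear if $\alpha_k=\pm rt_j$. Otherwise Lemma \ref{lem:square} gives
\[
 \alpha_k=py_l+qw,\qquad rt_j=qy_l+pw,\qquad p\ne0,
\]
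and the second equation implies $q=0$ if $l>j$, and $w=0$ if $l=j$. Thus $\alpha_k$ is an odd multiple of $t_l$, and $\ell_l>\ell_k$ by \eqref{eq:ineq}. Either $l=j$, or $l$ satisfies the assumptions of \eqref{eq:claim}. This proves the claim.

Now $\alpha'_j\equiv t_j$ and $(\alpha'_j)^2=t_j^2$. The class $\alpha_j'$ comes from the stages of $B'$ below the one labelled $j$, so that its $y_j$-component is zero. By Lemma \ref{lem:square},
\[
 t_j=py_k+qw,\qquad\alpha'_j=qy_k+pw,\qquad p\pm q\in\bZ
\]
for some $k\ge j$. If $k=j$, then $p=1/2$ and $q=0$, which is impossible. Hence $k>j$, $p=0$, and $\alpha'_j=qy_k$ for a non-zero integer $q$. Since $\alpha'_j\equiv t_j\not\equiv0$, we obtain $y_k=t_k\equiv t_j$ and $t_k^2=(t_j/q)^2$. Then $\ell_j>\ell_k$ by \eqref{eq:claim}, whereas $\ell_k>\ell_j$ by \eqref{eq:ineq} for $B'$. This contradiction shows that $y'_k=y_k$ for all $k$.

It follows that $\alpha'_k\equiv\alpha_k$ and $(\alpha'_k)^2=\alpha_k^2$. If $B'$ is reduced, then $\alpha'_k$ has height less than $k$ by Corollary \ref{cor:roots}, so that it is a reduced root of the $k$-th stage of $B$. Both $B'$ and $B(\alpha')$ are the quotient \eqref{eq:quotient} for the weights $(y_k\pm\alpha'_k)/2$, up to the order of the factors.
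\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Definition \ref{df:binary} is unaffected if $B$ is replaced by $B(\beta)$. By Lemma \ref{lem:reduce}, we may therefore assume that $B$ and $B'$ are reduced. By Proposition \ref{prop:iso}, we may also assume that $B'=B(\alpha')$ and that the isomorphism is the standard identification. The first $m$ stages of both towers form $X_0$.

For each $k>m$, choose reduced roots $\beta_k,\gamma_k$ of the $k$-th stage as follows. If this stage has at most two reduced roots up to sign, let $\pm\beta_k,\pm\gamma_k$ be all of them. Otherwise let $\beta_k=\alpha_k$ and $\gamma_k=\alpha'_k$. Put
\[
 u_k=\frac{\beta_k+\gamma_k}2,\qquad v_k=\frac{\beta_k-\gamma_k}2,\qquad h_k=\frac{y_k-\beta_k}2 .
\]
The two choices \eqref{eq:choices} are then $\{(y_k\pm\gamma_k)/2\}$ and $\{(y_k\pm\beta_k)/2\}$.

These pairs form a binary system over the torsor \eqref{eq:quotient} of $X_0$. Indeed, if $\beta_k=\pm\gamma_k$, we are in case (1) of Definition \ref{df:system}. The first alternative of Definition \ref{df:binary} is case (2). The second alternative is case (2) if $j\le m$, by Example \ref{ex:sections}. It is case (3) if $j>m$, because $w$ is then one of $\pm\beta_j,\pm\gamma_j$.

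Both $B$ and $B'$ are towers of this system, and Corollary \ref{cor:hull} gives a symplectomorphism with the required action on $H^2$. Since the cohomology ring is generated in degree two, the theorem follows.
\end{proof}

\section{Twists which are elementary on one tower}\label{sc:either}

When only two towers are compared, one can do without holomorphic hypersurfaces in the approximating sequence.

\begin{prop}\label{prop:either}
Let $Z\to X$ and $Z'\to X'$ be inseparable, and assume that $(L_u,L_v)$ is elementary on $X$. Add a stage to $Z$ using either of the choices \eqref{eq:choices}, and a stage to $Z'$ using the other. Then the resulting torsors are inseparable.
\end{prop}

\begin{proof}
After changing the order and the signs, $L_u$ has a holomorphic section $\sigma$ such that $L_v$ is trivial on its zero set $D$. Changing the sign of $v$ preserves this property and exchanges the two choices. Hence it suffices to consider $Z[h+u,h+v]$ and $Z'[h+u+v,h]$. We identify $Z_\nu$ with $Z$, so that $J_\nu\to J$, and we fix metrics on $X$ and on $E=L_u\oplus L_v$.

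Let $\delta>0$, and take $\rho$ as in Lemma \ref{lem:rho}. Near $D$ we have $\rho\ne0$ and $|\db\rho|\le\delta|\rho|$, and away from $D$ the norm of $\sigma$ is bounded below. Therefore, for small $\epsilon>0$, the section $\xi=(\sigma,\epsilon\rho)$ of $E$ vanishes nowhere and satisfies $|\db\xi|\le\delta|\xi|$. Having fixed $\xi$, choose $\nu\ge1/\delta$ so large that $|\db\xi|\le2\delta|\xi|$ for the operator $\db$ of $J_\nu$, which we use from now on.

Let $P$ be the orthogonal projection onto the line spanned by $\xi$, and put
\[
 e_0=-\frac{\db\xi\otimes\xi^*}{|\xi|^2},\qquad e=e_0-(\tr e_0)(1-P).
\]
Then $\db\xi+e\xi=0$, $\tr e=0$ and $|e|\le4\delta$. On $(Z[h+u,h+v],J_\nu[e])$, the functions
\[
 \eta_1=\det(\xi,\zeta),\qquad\eta_2=\frac{\langle\zeta,\xi\rangle}{|\xi|^2}
\]
are linear coordinates on the fibers, of weights $h+u+v$ and $h$. We have $\db\eta_1=-(\tr e)\eta_1=0$. If we write $\eta_2=f\cdot\zeta$, then $\db\eta_2=(\db f-fe)\zeta$. This vanishes at $\zeta=\xi$ because $f\cdot\xi=1$, so that $\db\eta_2=\kappa\eta_1$ for a $(0,1)$-form $\kappa$ of weight $-u-v$.

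As in Step 3, we use $(\eta_1,\tau\eta_2)$ to map to $Z'[h+u+v,h]$, where $\tau>0$ is so small that $|\tau\kappa|\le\delta$ for fixed metrics on $X'$. Letting $\delta\to0$, we obtain an approximating sequence.
\end{proof}

Since inseparability is a symmetric relation, the roles of the two towers may change from one stage to the next. Propositions \ref{prop:either} and \ref{prop:moser} now give the following.

\begin{thm}\label{th:either}
Let $B$ be a Bott manifold and $B'=B(\alpha')$ for a choice $\alpha'$ of roots. Suppose that for some $l\ge0$,
\begin{itemize}
 \item $B_l$ and $B'_l$ coincide, or both are reduced and $B_l$ is binary, and
 \item for every $k>l$, the pair $\bigl((\alpha_k+\alpha_k')/2,(\alpha_k-\alpha'_k)/2\bigr)$ is elementary on at least one of $B_{k-1}$ and $B'_{k-1}$.
\end{itemize}
Then any two K\"ahler forms on $B$ and $B'$ in the same class are related by a symplectomorphism which induces the identification of the cohomology rings.
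\end{thm}

\begin{proof}
The torsors of $B_l$ and $B_l'$ are inseparable, either trivially or by Theorem \ref{th:insep} and the proof of Theorem \ref{th:main}. Apply Proposition \ref{prop:either} for $k=l+1,\dots,n$, and then Proposition \ref{prop:moser}.
\end{proof}

\section{Examples}\label{sc:examples}

\begin{expl}
Suppose that $B$ has the rational cohomology ring of $(\bP^1)^n$. Then all $y_k^2$ vanish by Corollary \ref{cor:roots}, and every reduced root is $0$ or some $\pm y_j/2$. The integral classes among $0,y_1/2,\dots,y_n/2$ are distinct modulo $2$, so that $B$ is binary with $m=n$. Hence the rigidity theorem of \cite{PT} holds without the rationality assumption.
\end{expl}

In the remaining examples, $B_2=\bP^1\times\bP^1$, and we write $(a,b)$ for the class $ax_1^++bx_2^+$.

\begin{expl}\label{ex:chain}
Put $\beta_3=(1,3)$ and $\gamma_3=(3,1)$, and for $k\ge3$ define
\[
 \beta_{k+1}=\frac{3y_k+\beta_k}2,\qquad\gamma_{k+1}=\frac{y_k+3\beta_k}2 .
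\]
Let $B$ be the tower with $\alpha_k=\beta_k$ for $3\le k\le n$. By Corollary \ref{cor:roots}, we have $y_k^2\ne0$ for $k\ge3$, and the reduced roots of the $k$-th stage are $\pm\beta_k$ and $\pm\gamma_k$. Since
\[
 \frac{\beta_{k+1}+\gamma_{k+1}}2=2\cdot\frac{y_k+\beta_k}2,\qquad
 \frac{\beta_{k+1}-\gamma_{k+1}}2=\frac{y_k-\beta_k}2,
\]
Example \ref{ex:binomial} shows that $B$ is binary with $m=2$. There are $2^{n-2}$ reduced towers, and any two of them are symplectomorphic in every common K\"ahler class. This class need not be K\"ahler on $B$, which is the tower where all the pairs displayed above are represented by disjoint sections.

Already for $n=3$ the approximating sequences do not come from holomorphic deformations. The two threefolds have different K\"ahler cones, and both are infinitesimally rigid, because the line bundles $\pm(1,3)$ and $\pm(3,1)$ have no first cohomology.
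\end{expl}

\begin{expl}\label{ex:coupled}
Consider the four-stage towers with
\[
 (\alpha_3,\alpha_4)=\bigl((1,3),(6,2)\bigr),\qquad(\alpha'_3,\alpha'_4)=\bigl((3,1),(2,6)\bigr),
\]
and the class $c=(9,11)+2y_3+y_4$. The ring is binary with $m=2$. Since $2\alpha_3+\alpha_4=2\alpha_3'+\alpha_4'=(8,8)$, Lemma \ref{lem:kahler} shows that $c$ is K\"ahler on both towers, and so they are symplectomorphic.

For the two mixed choices the corresponding sums are $(4,12)$ and $(12,4)$, and $c$ is not K\"ahler. The only other root of the fourth stage is $\pm2y_3$, and for this root $c$ is not K\"ahler either. Hence the symplectomorphism cannot be obtained by twisting one stage at a time within the K\"ahler cones.
\end{expl}

\begin{expl}\label{ex:nonbinary}
In the ring of Example \ref{ex:coupled}, put $u=y_4/2+y_3$ and $v=y_4/2-y_3$, and add a fifth stage with roots $2u\pm v$. The result is not binary, since here $w=2y_3$ is not reduced. However, Example \ref{ex:binomial} shows that $(2u,v)$ is elementary on a tower with $\alpha_4=2\alpha_3$. By Theorem \ref{th:either}, the towers given by
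\[
 \bigl((1,3),\,(2,6),\,2u+v\bigr)\qquad\text{and}\qquad\bigl((3,1),\,(2,6),\,2u-v\bigr)
\]
are symplectomorphic in every common K\"ahler class.
\end{expl}

\begin{rem}\label{rem:open}
If one adds the fifth stages $2u+v$ and $2u-v$ to the two towers of Example \ref{ex:coupled} instead, the binomial divisor exists on neither of them. We do not know whether the resulting manifolds are symplectomorphic in every common K\"ahler class. More generally, Proposition \ref{prop:step} produces two holomorphic sections at each stage. Our arguments do not cover all the cases in which later twists call for a third one, or for a class $w$ which is not integral.
\end{rem}

\end{document}
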